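\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{A short proof that regular graphs perturbed by a random 2-factor are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henderson, Longbrake, Mao and Morawski showed that adding a uniformly random $2$-factor to any $d$-regular graph with $d\ge 2$ creates a Hamilton cycle with high probability.
We give a short, self-contained proof that uses only P\'osa rotations and the inequalities of Markov and Chebyshev.
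\end{abstract}

\section{Introduction}

A graph is \emph{Hamiltonian} if it has a \emph{Hamilton cycle}, that is, a cycle through all of its vertices.
Two classical sources of Hamiltonicity are density and randomness.
By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices.
P\'osa \cite{Posa} showed that $O(n\log n)$ random edges suffice w.h.p.\footnote{An event holds with high probability (w.h.p.) if its probability is $1-o(1)$ as $n\to\infty$.}, and Robinson and Wormald \cite{RW} showed that the random $d$-regular graph $G_{n,d}$ is w.h.p.\ Hamiltonian for every fixed $d\ge3$.

The \emph{randomly perturbed graphs} of Bohman, Frieze and Martin \cite{BFM} combine these two sources by adding random edges to a given graph $G$.
Espuny D\'iaz and Gir\~ao \cite{EG} considered the case in which the added edges form a random $2$-factor $F\sim G_{n,2}$.
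Dragani\'c and Keevash \cite{DK} then found that the minimum degree needed to make $G\cup F$ Hamiltonian w.h.p.\ is $(1+o(1))\sqrt{n\log n/2}$.
For regular $G$ they showed that degree $\omega(\log^3 n)$ is enough, and they proposed that the degree need not grow at all.

\begin{conj}[Conjecture 6.2 in \cite{DK}]\label{conj}
If $G$ is a $d$-regular graph on $n$ vertices with $d\ge1$, and $F\sim G_{n,2}$ has the same vertex set, then $G\cup F$ is Hamiltonian w.h.p.
\end{conj}

The case $d=1$ follows from known contiguity results for random cubic graphs (see \cite{DK,HLMM}).
Henderson, Longbrake, Mao and Morawski settled all other cases.

\begin{thm}[Theorem 1.2 in \cite{HLMM}]\label{thm:main}
If $G$ is a $d$-regular graph on $n$ vertices with $d\ge2$, and $F$ is a uniformly random $2$-factor on $V(G)$, then $G\cup F$ is Hamiltonian w.h.p.
\end{thm}

Their proof follows the two-phase scheme of Cooper and Frieze \cite{CF}.
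The first phase makes every cycle of the $2$-factor have length $\Omega(n/\log n)$, using a branching process of modifications that may split off new cycles.
The second joins the long cycles by a second moment calculation over the ways of cutting and reconnecting them.

The purpose of this paper is to give a much shorter proof of Theorem~\ref{thm:main}, valid for every $d=d(n)\ge2$.
We work with Hamilton paths throughout, so cycle lengths play no role and the second phase disappears.
The analysis of the branching process is replaced by Markov's inequality.
All that we need to know about $F$ is that it has few cycles.

\begin{thm}\label{thm:fixed}
Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge2$, and let $F$ be a $2$-factor with at most $n^{0.01}$ cycles on a set $V$ of size $n$.
If $\pi:V(G)\to V$ is a uniformly random bijection, then $F\cup\pi(G)$ is Hamiltonian with probability $1-O(n^{-0.07})$.
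\end{thm}

After an overview and some notation, we prove three elementary estimates in Section~\ref{sec:prelim}.
Section~\ref{sec:doubling} contains the main lemma, which nearly doubles a family of Hamilton paths.
In Section~\ref{sec:virtual} we iterate it to obtain Theorems~\ref{thm:fixed} and~\ref{thm:main}.
Section~\ref{sec:remarks} extends the result to irregular graphs.

\subsection{Proof Overview}

We cut one edge from each cycle of $F$ and link the resulting paths into a Hamilton cycle by \emph{virtual edges}, which need not belong to $F\cup\pi(G)$.
We then remove the virtual edges one at a time, revealing only a small part of $\pi$ for each.

Deleting a virtual edge leaves a Hamilton path.
Its last vertex has two neighbors in $\pi(G)$, in nearly uniform positions, and each of them gives a new Hamilton path by a rotation.
Repeating this, we nearly double the number of paths at every step.
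Once we have far more than $n$ different pairs of ends, one pair is likely to be an edge of $\pi(G)$.
This edge closes a Hamilton cycle with one virtual edge fewer.

We have to reach this many pairs while revealing far fewer than $n$ values of $\pi$.
We first make $2r$ steps at one end, at a cost of $O(4^r)$ values.
We then make $r$ steps at the other end, which all the paths still share.
Here the result of a rotation depends on the path, but the new end is always one of the two neighbors of the pivot on the initial cycle.
The number of ends therefore grows by a factor of at most $4$ per step, and the cost is again $O(4^r)$.
This gives at least $1.9^{3r}$ pairs, which is enough when $4^r\approx n^{0.8}$.

Several ingredients come from earlier work.
Rotations are due to P\'osa \cite{Posa}, and rotating both ends before closing a path is standard (see, e.g., \cite{BFF}).
Completing a path cover by artificial edges that are later removed is also a known device; compare \cite[Lemma~2.1]{AF}.
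Fixing $F$ and revealing $\pi$ gradually is the setting of \cite{DK,HLMM}.
Closest to our argument is the first phase of \cite{HLMM}, after \cite{CF}, which reserves edges on the short cycles, explores from both ends of a reserved edge, shares the second exploration among all paths, and closes a path with one edge.
Our contribution is to observe that, with unequal depths at the two ends, rotations that preserve a Hamilton path already give enough pairs, so that such an exploration proves the whole theorem.

\subsection{Notation}

In Sections~\ref{sec:prelim}--\ref{sec:virtual}, $G$, $V$ and $\pi$ are as in Theorem~\ref{thm:fixed}, and $\pi(G)$ is the image of $G$ on $V$.
We call $\pi^{-1}(x)$ the \emph{label} of $x\in V$.
We reveal $\pi$ by asking for the label of a vertex of $V$ or for the image of a vertex of $G$, where each question may depend on earlier answers and on independent random choices.
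A vertex of $V$ is \emph{exposed} once its label is known, and $W$ denotes the current set of exposed vertices.
Thus the induced graph $\pi(G)[W]$ is known, while $\pi$ remains a uniformly random bijection from $V(G)\setminus\pi^{-1}(W)$ to $V\setminus W$.
In statements involving $W$, probabilities are conditional on everything revealed so far, and the sets and graphs given in the hypotheses are determined by this information.

We write $\eps=n^{-0.1}$ and assume that $n$ is large.
All implicit constants are absolute; in particular, they do not depend on $d$.

\section{Preliminaries}\label{sec:prelim}

We begin with a weak form of the well-known fact that a random $2$-factor has few cycles.

\begin{lem}\label{lem:cycles}
W.h.p.\ a uniformly random $2$-factor on $n$ vertices has at most $n^{0.01}$ cycles.
\end{lem}

\begin{proof}
Let $f_m$ be the number of $2$-factors on $\{1,\dots,m\}$.
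Subdividing an edge by the new vertex $m$ shows that $f_m\ge(m-1)f_{m-1}$.
Hence, for $3\le\ell\le n/2$, the expected number of cycles of length $\ell$ is
\[
\frac{n(n-1)\cdots(n-\ell+1)}{2\ell}\cdot\frac{f_{n-\ell}}{f_n}\le\frac{n}{2\ell(n-\ell)}\le\frac1\ell .
\]
At most one cycle is longer than $n/2$, so the expected number of cycles is $O(\log n)$.
Now apply Markov's inequality.
\end{proof}

The next lemma contains everything that we use about the edges of $\pi(G)$.

\begin{lem}\label{lem:edges}
Suppose that $|W|\le\eps n$.
\begin{enumerate}[label=(\alph*)]
\item A pair containing an unexposed vertex is an edge of $\pi(G)$ with probability at most $(1+O(\eps))d/n$.
\item Two distinct pairs of unexposed vertices are both edges of $\pi(G)$ with probability at most $(1+O(\eps))(d/n)^2$.
\item A pair of unexposed vertices is an edge of $\pi(G)$ with probability at least $(1-2\eps)d/n$.
\end{enumerate}
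\end{lem}

\begin{proof}
Let $x\notin W$, and condition on the labels of at most three other vertices, one of which is $y$.
The label of $x$ is uniform among at least $n-|W|-3$ vertices, so $xy$ is an edge with probability at most $d/(n-|W|-3)$.
This gives (a).
It also gives (b), since the second pair has a vertex outside the first.
For (c), note that at least $dn-2d|W|$ ordered pairs of adjacent vertices of $G$ avoid $\pi^{-1}(W)$.
\end{proof}

We will use the following consequence to close a path into a cycle.

\begin{lem}[Closing lemma]\label{lem:closing}
Suppose that $|W|\le\eps n$, and let $B$ be a set of at least $n^{1.1}$ unordered pairs of unexposed vertices.
With probability $1-O(\eps)$, some pair in $B$ is an edge of $\pi(G)$.
\end{lem}

\begin{proof}
Let $Z$ count the pairs in $B$ that are edges, and let $\mu=\E[Z]$.
By Lemma~\ref{lem:edges}(c), $\mu\ge(1-2\eps)|B|d/n\ge1/\eps$.
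Together with (b), this gives $\E[Z^2]\le\mu+(1+O(\eps))\mu^2$.
By Chebyshev's inequality, $\PP[Z=0]\le1/\mu+O(\eps)=O(\eps)$.
\end{proof}

\section{Step I: Doubling a family of Hamilton paths}\label{sec:doubling}

Throughout this section we fix a graph $C$ on $V$ of maximum degree at most $2$, and a set $T\subseteq V$ of vertices that we wish to keep unexposed for later use.
All distances are measured in $C$.

Each of our paths is traversed in a specified direction.
For a family $\cP$ of paths, $\first(\cP)$ and $\last(\cP)$ denote the sets of their first and last vertices.
The \emph{rotation} of a path $v_1\dots v_n$ with \emph{pivot} $v_i$, where $1<i<n-1$, is the path
\[
v_1\dots v_i\,v_nv_{n-1}\dots v_{i+1}.
\]
Its only new edge is $v_iv_n$.

\begin{definition}[Bundle]
A nonempty family $\cP$ of Hamilton paths of $C\cup\pi(G)[W]$ is a \emph{bundle} if
\begin{enumerate}[label=(B\arabic*)]
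\item no two paths of $\cP$ have both the same first vertex and the same last vertex, and
\item the sets $\first(\cP)$, $\last(\cP)$, $W$ and $T$ are pairwise disjoint.
\end{enumerate}
\end{definition}

Note that reversing all the paths of a bundle gives a bundle.

\begin{lem}[Doubling lemma]\label{lem:doubling}
Let $\cP$ be a bundle, let $X=\last(\cP)$, and suppose that $|W|,|X|\le\eps n$.
By exposing at most $3|X|$ more vertices, we can find, with probability $1-O((|T|+1)\eps)$, a bundle $\cP'$ for the enlarged exposed set such that
\[
1.9|\cP|\le|\cP'|\le2|\cP|,\qquad \first(\cP')\subseteq\first(\cP),\qquad |\last(\cP')|\le4|X|.
\]
\end{lem}

\begin{proof}
For each $x\in X$, reveal its label, choose an ordered pair of distinct neighbors of this label in $G$ uniformly and independently, and reveal their images $w_1(x)$ and $w_2(x)$.
We call these images the \emph{pivots}.
The new exposed set $W'$ consists of $W$, $X$ and the pivots.

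Call $x\in X$ \emph{good} if, for both $j\in\{1,2\}$, the pivot $w_j(x)$ has distance at least $3$ from $W\cup X$ and from every $w_{j'}(x')$ with $(x',j')\ne(x,j)$.
Call a vertex of $V$ \emph{safe} if it has distance at least $2$ from every pivot.

\begin{claim}\label{claim}
Each $x\in X$ is good with probability $1-O(\eps)$, and each vertex of $V$ is safe with probability $1-O(\eps)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
For $w_j(x)$ to equal a given vertex $y$, the pair $xy$ must be an edge of $\pi(G)$, and $y$ must be chosen from the $d$ neighbors of $x$.
As $x\notin W$, Lemma~\ref{lem:edges}(a) shows that this has probability $O(1/n)$.
There are at most $2\eps n$ pairs $(x,j)$, so a union bound gives the statement about safe vertices.
Likewise, only $O(\eps n)$ vertices lie within distance $2$ of $W\cup X$, so $w_j(x)$ is one of them with probability $O(\eps)$.

The only other way for $x$ not to be good is that $w_j(x)=y$ and $w_{j'}(x')=y'$, where $(x',j')\ne(x,j)$, the vertex $y$ has distance at least $3$ from $W\cup X$, and $y'$ is within distance $2$ of $y$.
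Then $y,y'\notin W\cup X$, and $y\ne y'$ if $x=x'$.
So $xy$ and $x'y'$ are distinct pairs in $V\setminus W$, and by Lemma~\ref{lem:edges}(b) this outcome has probability at most
\[
(1+O(\eps))\Big(\frac dn\Big)^2\frac{1}{d(d-1)}=O(n^{-2}).
\]
Summing over the $O(|X|n)$ choices of $j,j',x',y,y'$ gives $O(\eps)$.
\end{proof}

Call a path of $\cP$ \emph{usable} if its first vertex is safe and its last vertex is good.
By Claim~\ref{claim}, Markov's inequality and a union bound over $T$, with probability $1-O((|T|+1)\eps)$ at least $0.95|\cP|$ paths are usable and every vertex of $T$ is safe.
Assume that this happens.

Let $P=v_1\dots v_n$ be usable, let $x=v_n$ and $j\in\{1,2\}$, and write $w_j(x)=v_i$.
Since $v_i\notin W$, all edges of $P$ at $v_i$ belong to $C$.
As $v_1$ is safe and $x$ is good, we have $1<i<n-1$.
The rotation of $P$ with pivot $v_i$ is therefore a Hamilton path of $C\cup\pi(G)[W']$ that starts at $v_1$ and \emph{ends at a neighbor of $w_j(x)$ in $C$}.
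Let $\cP'$ consist of these rotations, for all usable $P$ and both $j$.
Then $\first(\cP')\subseteq\first(\cP)$ and $|\last(\cP')|\le4|X|$.

Since $x$ is good, the new last vertex is not adjacent in $C$ to any $w_{j'}(x')$ with $(x',j')\ne(x,j)$.
Hence it determines $x$ and $j$, and together with the first vertex it determines $P$.
This proves (B1) for $\cP'$, and shows that $|\cP'|$ is twice the number of usable paths.

Finally, we check (B2).
The disjoint sets $\first(\cP')$ and $T$ avoid $W\cup X$ and consist of safe vertices, so they avoid both $W'$ and $\last(\cP')$.
Each vertex of $\last(\cP')$ is adjacent in $C$ to a pivot whose distance from the rest of $W'$ is at least $3$, so it lies outside $W'$ as well.
\end{proof}

\section{Step II: Removing the virtual edges}\label{sec:virtual}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $F$ have $k\le n^{0.01}$ cycles, where we may assume that $k\ge2$.
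For each $i$, delete an edge $a_ib_i$ from the $i$-th cycle and add the virtual edge $e_i=b_ia_{i+1}$, with indices modulo $k$.
The result is a cycle $C_0$ through all of $V$, in which $e_1,\dots,e_k$ are pairwise disjoint.
Put
\[
C_i=C_0-\{e_1,\dots,e_i\},\qquad T_i=e_{i+1}\cup\dots\cup e_k,\qquad r=\lceil0.8\log_4n\rceil .
\]
We perform $k$ rounds, and ensure that after round $i$,
\begin{equation}\label{eq:inv}
C_i\cup\pi(G)[W]\text{ has a Hamilton cycle }H_i,\quad W\cap T_i=\emptyset,\quad |W|\le6i\cdot4^r .
\end{equation}
For $i=0$ this holds with $W=\emptyset$ and $H_0=C_0$.
For $i=k$ it gives the required cycle, since $C_k\subseteq F$.
Note that $6k\cdot4^r\le24n^{0.81}\le\eps n$, so the size conditions on $W$ and $X$ in our lemmas will always hold.

In round $i$ we take $C=C_i$ and $T=T_i$.
The ends of $e_i$ are unexposed, so they have degree at most $2$ in $C_{i-1}\cup\pi(G)[W]$, and hence $H_{i-1}$ uses $e_i$.
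The path $H_{i-1}-e_i$, traversed in either direction, forms a bundle by itself.
We proceed as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:doubling} $2r$ times.
After $t$ applications there are at most $2^t$ paths, hence at most $2^t$ last vertices, and there is still only one first vertex.

\item Reverse all the paths, so that there is only one last vertex, and apply Lemma~\ref{lem:doubling} $r$ more times.
After $t$ of these applications there are at most $4^t$ last vertices and at most $4^r$ first vertices.

\item Since $1.9^3>4^{11/8}$, the bundle now has at least $1.9^{3r}\ge(4^r)^{11/8}\ge n^{1.1}$ paths.
By (B1) and (B2), their ends form distinct unordered pairs of unexposed vertices.
Expose all of these ends.
By Lemma~\ref{lem:closing}, with probability $1-O(\eps)$ the ends of some path are adjacent in $\pi(G)$.
Closing this path gives $H_i$.
\end{enumerate}
By (B2), no vertex of $T_i$ has been exposed.
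The number of vertices exposed in the round is at most
\[
3\sum_{t=0}^{2r-1}2^t+3\sum_{t=0}^{r-1}4^t+2\cdot4^r\le6\cdot4^r ,
\]
so \eqref{eq:inv} holds.
In total we apply Lemmas~\ref{lem:closing} and~\ref{lem:doubling} $k(3r+1)$ times, and each application fails with conditional probability $O(k\eps)$.
The probability of any failure is therefore $O(k^2\eps\log n)=O(n^{-0.07})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be a uniformly random permutation of $V(G)$, independent of $F$.
By Lemma~\ref{lem:cycles} and Theorem~\ref{thm:fixed}, w.h.p.\ $\pi(G)\cup F$ is Hamiltonian.
This graph is isomorphic to $G\cup\pi^{-1}(F)$, which has the same distribution as $G\cup F$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Let $\delta$ and $\Delta$ be the minimum and maximum degree of $G$.
The authors of \cite{HLMM} suggested that regularity can be weakened to $\delta\ge2$ and $\Delta=o(\delta\log n)$, and asked whether one can go further.
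Two small changes to the proof above allow a polynomial ratio.

\begin{prop}\label{prop:irregular}
The conclusion of Theorem~\ref{thm:main} holds for every $n$-vertex graph $G$ with $\delta\ge2$ and $\Delta\le n^{0.01}\delta$.
\end{prop}

\begin{proof}
Let $K=\Delta/\delta$.
Parts (a) and (b) of Lemma~\ref{lem:edges} hold with $\Delta$ in place of $d$, and pivots are chosen among at least $\delta$ neighbors.
Hence Claim~\ref{claim} and Lemma~\ref{lem:doubling} hold with their failure probabilities multiplied by $K^2$.

For Lemma~\ref{lem:closing}, note that $G-\pi^{-1}(W)$ has at least $\delta n/2-\Delta\eps n\ge\delta n/4$ edges, so it contains a matching $M$ of size at least $n/(8K)$.
We count only the pairs in $B$ that are edges of $\pi(M)$.
Each pair is counted with probability $q=|M|/\binom{n-|W|}{2}\ge1/(4Kn)$.
Two distinct intersecting pairs are never both counted, and two disjoint pairs are both counted with probability at most $(1+O(1/n))q^2$.
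By Chebyshev's inequality, the count is zero with probability $O(K\eps)$.

The argument of Section~\ref{sec:virtual} now applies unchanged, and the rounds fail with total probability $O(k^2K^2\eps\log n)=o(1)$.
\end{proof}

We have not optimized the exponent $0.01$ in Proposition~\ref{prop:irregular}.
It cannot be raised to $1/2$: Dragani\'c and Keevash \cite{DK} showed that, for any fixed $0<c<1$, the conclusion fails for the complete bipartite graph whose smaller part has size $c\sqrt{n\log n/2}$.
It would be interesting to know the best exponent.

\end{document}
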